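\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}

\title{\bf Sharp Degree Conditions for Low-Rank Matrix Completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A generic $m\times n$ matrix of rank $r$ cannot be recovered from fewer than $r(m+n-r)$ of its entries. We give degree conditions, valid for all $m$, $n$ and $r$, under which this count is the only obstruction.

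Let $\alpha+\beta=1$, and suppose that at least $r+\alpha(n-r)$ entries are known in each row and at least $r+\beta(m-r)$ in each column. We prove that the matrix has finitely many completions of rank $r$ if and only if at least $r(m+n-r)$ entries are known, and that one further entry makes the completion unique. The degree bounds are best possible whenever $1/\alpha$ or $1/\beta$ is an integer.

We also prove an Ore-type theorem, which constrains only those rows and columns that meet in an unknown entry. For $n\times n$ matrices with $n\geq 2r$ it shows that the exact degree sum threshold is $n+r$. Both results follow from maximal rank theorems for tensor products of generic vectors, which hold in every characteristic. As an application, we show that a generic tensor code corrects every biregular erasure pattern within its redundancy if the rates of its two factors sum to at most one, up to rounding.
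\end{abstract}

\section{Introduction}

Let $1\leq r<\min\{m,n\}$, and let $\cM_r$ be the variety of complex $m\times n$ matrices of rank at most $r$. A {\it pattern} is a spanning subgraph $G$ of $K_{m,n}$. Its vertices are the rows and columns, and its edges mark the known entries. A {\it completion} of $M\in\cM_r$ is a member of $\cM_r$ that agrees with $M$ on $E(G)$. We call $G$ {\it finitely} (resp.\ {\it uniquely}) {\it $r$-completable} if every $M$ in a dense Zariski open subset of $\cM_r$ has finitely many completions (resp.\ exactly one). The same then holds for almost all real matrices of rank $r$.

These properties are the counterparts of rigidity and global rigidity \cite{SC,KTT}, and the first is also known as bipartite rigidity \cite{KNN}. Every finitely $r$-completable pattern satisfies the analogue of Maxwell's count,
\begin{equation}\label{eq:count}
|E(G)|\geq \dim\cM_r=r(m+n-r).
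\end{equation}
The converse is false. This leads to our two questions.

\begin{question}\label{q1}
How many entries must be known in each row and each column for \eqref{eq:count} to imply that $G$ is finitely $r$-completable?
\end{question}

\begin{question}\label{q2}
Which lower bounds on the degree sums of non-adjacent row--column pairs force $G$ to be finitely $r$-completable?
\end{question}

Questions of this kind have been studied for bar-and-joint frameworks. Krivelevich, Lew and Michaeli \cite{KLM} conjectured that an $n$-vertex graph is rigid in $\mathbb R^d$ as soon as its minimum degree forces both $d$-connectivity and Maxwell's count. Jord\'an, Liu and Vill\'anyi \cite{JLV}, whose paper is our starting point, proved this for $n\geq 29d$ and found the degree sum threshold for $n\geq d(d+2)$. In these ranges the graphs have far more edges than Maxwell's count requires. Haslegrave, Michaeli and Nixon \cite{HMN} reached the count itself for graphs whose complement has maximum degree at most two and no triangle or four-cycle.

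For matrices, minimum degree conditions were introduced by Jackson, Jord\'an and Tanigawa \cite{JJT}. Garamv\"olgyi, Jackson, Jord\'an and Vill\'anyi \cite{GJJV} obtained the optimal ones for symmetric and skew-symmetric matrices of order at least a constant times $r^2$. For rectangular matrices they showed that connectivity of order $r^3$ suffices. Further criteria are known for $r=2$ \cite{Ber}, for $m-r\leq3$ \cite{BDGGL}, and in terms of subpatterns with $r+1$ entries per column \cite{PBN}.

Our first theorem addresses Question \ref{q1} without any restriction on the rank or the shape of the matrix. It also shows that rows and columns can compensate for each other.

\begin{theorem}\label{thm:deg}
Let $\alpha,\beta>0$ with $\alpha+\beta=1$. Suppose that in the pattern $G$ every row has degree at least $r+\alpha(n-r)$ and every column has degree at least $r+\beta(m-r)$. Then $G$ is finitely $r$-completable if and only if $|E(G)|\geq r(m+n-r)$. If $|E(G)|>r(m+n-r)$, then $G$ is uniquely $r$-completable.
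\end{theorem}

When $\beta=1/N$ for an integer $N\geq2$, the theorem becomes false if the two degree bounds are lowered by $1/N$ (Proposition \ref{prop:sharp}). By symmetry the same is true when $\alpha=1/N$.

Our second theorem addresses Question \ref{q2}. Here the balance between rows and columns may vary across the matrix.

\begin{theorem}\label{thm:ore}
Let $0<\gamma\leq1$ satisfy
\begin{equation}\label{eq:size}
\gamma\Big(\frac{m}{m-r}+\frac{n}{n-r}\Big)\leq4 .
\end{equation}
Suppose that
$$\frac{n-\deg_G(i)}{n-r}+\frac{m-\deg_G(j)}{m-r}\leq\gamma$$
for every row $i$ and column $j$ with $ij\notin E(G)$. Then $G$ is finitely $r$-completable. If \eqref{eq:size} is strict, then $G$ is uniquely $r$-completable.
\end{theorem}

One may take $\gamma=1$ whenever $r\leq\min\{m,n\}/2$. For square matrices we obtain the following thresholds. Let $\delta(G)$ be the minimum degree of $G$, and let $\eta(G)$ be the minimum of $\deg_G(i)+\deg_G(j)$ over all non-adjacent row--column pairs. Let $f(n,r)$ (resp.\ $g(n,r)$) be the least integer $k$ such that every $n\times n$ pattern with $\delta(G)\geq k$ (resp.\ $\eta(G)\geq k$) is finitely $r$-completable.

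\begin{theorem}\label{thm:square}
Let $1\leq r<n$. If $n\geq2r$, then $g(n,r)=n+r$. In general,
$$g(n,r)\leq\max\Big\{n+r,\Big\lceil4r-\frac{2r^2}{n}\Big\rceil\Big\}$$
and
$$f(n,r)=\Big\lceil\frac{g(n,r)}2\Big\rceil=\max\Big\{\Big\lceil\frac{n+r}2\Big\rceil,\Big\lceil2r-\frac{r^2}{n}\Big\rceil\Big\}.$$
\end{theorem}

These are the matrix completion versions of the conjecture in \cite{KLM}, of the degree sum conjecture in \cite{JLV}, and of the relation $f=\lceil g/2\rceil$ suggested there. We do not prove the bar-and-joint statements themselves.

The proofs use no graph operations and no induction. By a duality of Brakensiek, Dhar, Gao, Gopi and Larson \cite{BDGGL}, completability amounts to the linear independence of tensors $x_i\otimes y_j$ indexed by the unknown entries. A bilinear form that annihilates these tensors gives an orthogonal representation of the graph of unknown entries, in the sense of Lov\'asz, Saks and Schrijver \cite{LSS}. We bound the dimension of the degenerate representations by applying Shearer's inequality \cite{CGFS} to neighbourhoods, as Kahn \cite{Kahn} did for independent sets, with transcendence degree in place of entropy. The resulting inequalities lose nothing on disjoint unions of complete bipartite graphs, and this is why the conclusions are exact.

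\subsubsection*{Paper organization and notation}

Section \ref{sec:prelim} translates the problem into one about tensors. Section \ref{sec:key} contains the dimension count on which both main proofs rest. Minimum degree conditions are treated in Section \ref{sec:deg} and degree sum conditions in Section \ref{sec:ore}. Section \ref{sec:codes} gives the application to tensor codes, and Section \ref{sec:concl} discusses what happens beyond the thresholds.

All graphs are simple and bipartite, with a set $R=\{1,\dots,m\}$ of rows and a set $C$ of $n$ columns. The letter $i$ always denotes a row and $j$ a column. For a graph called $H$ we write $N(i)$, $N(j)$ for its neighbourhoods, $d_i$, $d_j$ for its degrees, and $e$ for its number of edges. The {\it complement} of a pattern is taken in $K_{m,n}$. Throughout, $\K$ is an algebraically closed field of arbitrary characteristic. A statement holds for a {\it general} point of an irreducible variety if it holds on a dense open subset.

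\section{Preliminaries}\label{sec:prelim}

\subsection{Tensor products of generic vectors}

Fix positive integers $a,b$ and a graph $H$. A {\it configuration} is a point $(x,y)\in(\K^a)^R\times(\K^b)^C$. Let $\rk(H)$ be the maximum, over all configurations, of the dimension of
$$\operatorname{span}\{x_i\otimes y_j: ij\in E(H)\}\subseteq\K^a\otimes\K^b.$$
The maximum is attained on a dense open set $\cU$. We call $H$ {\it $(a,b)$-independent} if $\rk(H)=e$. This property passes to subgraphs, and it is not affected by isolated vertices. Put
$$\cI=\{(x,y,B)\in\cU\times\K^{a\times b}:\ x_i^TBy_j=0\text{ for all }ij\in E(H)\}.$$
The linear equations for $B$ have constant rank on $\cU$. Hence $\cI$ is a vector bundle over $\cU$. In particular it is irreducible, and
\begin{equation}\label{eq:dimI}
\dim\cI=am+bn+ab-\rk(H).
\end{equation}
Let $\rho(H)$ be the maximum rank of $B$ on $\cI$. A general configuration admits a matrix $B$ of this rank, and $\rho(H)\geq1$ if and only if $\rk(H)<ab$. Both $\rk(H)$ and $\rho(H)$ are unchanged if we exchange rows with columns and $a$ with $b$.

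Our extremal examples come from the next lemma. The case of two $2\times2$ blocks with $a=b=3$ is a well-known example, see \cite{KNN,HPYW,BDGGL}.

\begin{lemma}\label{lem:blocks}
Let $H$ contain vertex-disjoint complete bipartite graphs with row sets $I_1,\dots,I_N$ and column sets $J_1,\dots,J_N$, where $|I_\ell|\leq a$ for all $\ell$. If $\sum_\ell(a-|I_\ell|)<a$ and $\sum_\ell|J_\ell|>b$, then $H$ is not $(a,b)$-independent.
\end{lemma}

\begin{proof}
In a general configuration, the span of $\{x_i:i\in I_\ell\}$ has codimension $a-|I_\ell|$. So these $N$ spans have a common vector $h\neq0$. There is also a non-trivial relation $\sum_jc_jy_j=0$ among the vectors indexed by $\bigcup_\ell J_\ell$. Thus $\sum_jc_j\,h\otimes y_j=0$. For each $j\in J_\ell$, expand $h$ in terms of $\{x_i:i\in I_\ell\}$. This gives a non-trivial relation among the tensors of $H$.
\end{proof}

\subsection{Completability and the complement}

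Part (i) of the following lemma is the duality of \cite[Theorem 1.1]{BDGGL}. Part (ii) is a form of the stress matrix criterion for unique completion \cite{SC,KTT}. We include the short proofs.

\begin{lemma}\label{lem:dual}
Let $H$ be the complement of a pattern $G$, and let $\K=\C$, $a=m-r$ and $b=n-r$.
\begin{enumerate}[(i)]
\item $G$ is finitely $r$-completable if and only if $H$ is $(a,b)$-independent.
\item If $H$ is $(a,b)$-independent and $\rho(H)=\min\{a,b\}$, then $G$ is uniquely $r$-completable.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the triples $(M,X,Y)$ in which $M$ has rank $r$, the matrices $X\in\C^{m\times a}$ and $Y\in\C^{n\times b}$ have full column rank, $X^TM=0$ and $MY=0$. They form an irreducible variety, which maps onto the matrices of rank $r$ and onto the full rank pairs $(X,Y)$. We may therefore assume both that $M$ is general and that the rows $x_i^T$ of $X$ and $y_j^T$ of $Y$ form a general configuration.

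Let $\pi$ be the projection of $\C^{m\times n}$ onto the coordinates in $E(G)$. The tangent space of $\cM_r$ at $M$ is
$$T_M=\{Z:X^TZY=0\},\qquad\text{where}\quad X^TZY=\sum_{i,j}Z_{ij}\,x_iy_j^T.$$
So $T_M\cap\ker\pi$ is the space of linear relations among the tensors $x_i\otimes y_j$ with $ij\in E(H)$. In characteristic zero, $\pi|_{\cM_r}$ is generically finite if and only if its differential is injective at a general point. This proves (i).

For (ii) we may assume that $a\leq b$. Choose $B$ of rank $a$ with $(x,y,B)\in\cI$, and put $S=XBY^T$. Then $S$ is supported on $E(G)$, and $\operatorname{tr}(S^TZ)=\operatorname{tr}(B^TX^TZY)=0$ for all $Z\in T_M$.

Let $\mathcal V$ be the closure of $\pi(\cM_r)$. By (i), $\dim\mathcal V=\dim\cM_r$. The points of $\cM_r$ that have rank less than $r$, or at which the differential of $\pi$ is not injective, lie in a proper closed subset, whose image is not dense in $\mathcal V$. Since $M$ is general, no completion $M'$ of $M$ is such a point, and $\pi(M)$ is a smooth point of $\mathcal V$. Hence $\pi(T_{M'})$ and $\pi(T_M)$ both equal the tangent space of $\mathcal V$ at $\pi(M)$. It follows that $\operatorname{tr}(S^TZ)=0$ for all $Z\in T_{M'}$.

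The space $T_{M'}$ contains $M'A$ for every $n\times n$ matrix $A$. Therefore $0=S^TM'=YB^TX^TM'$. As $YB^T$ has full column rank, we get $X^TM'=0$. Thus $M'-M\in T_M\cap\ker\pi=\{0\}$.
\end{proof}

Since $mn-r(m+n-r)=ab$, the count \eqref{eq:count} says precisely that $e\leq ab$.

\section{A dimension count}\label{sec:key}

Call real numbers $\lambda_j\geq0$, $j\in C$, a {\it packing} of $H$ if $\sum_{j\in N(i)}\lambda_j\leq1$ for every row $i$.

Requiring $d$ vectors in $\K^\rho$ to span a space of dimension at most $k$ is a condition of codimension $(d-k)(\rho-k)$, provided that $0\leq k\leq\min\{d,\rho\}$. When we impose such conditions on overlapping sets of vectors, their codimensions need not add up. The next lemma, an algebraic version of Shearer's inequality, gives a weighted substitute.

\begin{lemma}\label{lem:shearer}
Let $\rho\geq1$ and $0\leq k_j\leq\min\{d_j,\rho\}$, $j\in C$, be integers, and let
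$$\mathcal Z=\big\{z\in(\K^\rho)^R:\ \dim\operatorname{span}\{z_i:i\in N(j)\}\leq k_j\text{ for all }j\in C\big\}.$$
Then for every packing $\lambda$ of $H$,
$$\dim\mathcal Z\leq\rho m-\sum_{j\in C}\lambda_j(d_j-k_j)(\rho-k_j).$$
\end{lemma}

\begin{proof}
Fix an irreducible component of $\mathcal Z$. For $S\subseteq R$, let $h(S)$ be the transcendence degree over $\K$ of the coordinates of the vectors $z_i$, $i\in S$, in the function field of this component. Then $h$ is submodular, and $h(R)$ is the dimension of the component. Define
$$c_i=\rho-h(\{1,\dots,i\})+h(\{1,\dots,i-1\}).$$
We have $c_i\geq0$ and $\sum_ic_i=\rho m-h(R)$. Submodularity gives $h(S)\geq\sum_{i\in S}(\rho-c_i)$ for all $S\subseteq R$. On the other hand, the rank condition at $j$ gives $h(N(j))\leq\rho d_j-(d_j-k_j)(\rho-k_j)$. Therefore
$$\sum_{j}\lambda_j(d_j-k_j)(\rho-k_j)\leq\sum_j\lambda_j\sum_{i\in N(j)}c_i\leq\sum_ic_i=\rho m-h(R).\qedhere$$
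\end{proof}

We now derive two inequalities. The first says that a degeneracy which occurs for general $x$ must be paid for by the choice of the kernel of $B$. The second compares two ways of computing $\dim\cI$.

\begin{lemma}\label{lem:key}
Suppose that $\rk(H)<ab$, and put
$$\rho=\rho(H),\qquad u=a-\rho,\qquad v=b-\rho,\qquad \nu=e-\rk(H).$$
There are integers $0\leq t_j\leq d_j$, $j\in C$, such that for every packing $\lambda$ of $H$ the numbers
$$\tau=\sum_{j\in C}t_j\qquad\text{and}\qquad\Gamma=\sum_{j\in C}\lambda_jt_j(\rho-d_j+t_j)$$
satisfy
\begin{enumerate}[(a)]
\item $\Gamma\leq u\rho$, and
\item $\nu+uv\leq\tau-\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k_j$ be the maximum on $\cI$ of $\dim\operatorname{span}\{B^Tx_i:i\in N(j)\}$, and put $t_j=d_j-k_j$. Note that $k_j\leq\min\{d_j,\rho\}$. Since $\cI$ is irreducible, there is a dense open subset $\cI^\circ\subseteq\cI$ on which $\rank B=\rho$ and all these maxima are attained.

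Let $\cX$ be the variety of pairs $(x,W)$ such that $x\in(\K^a)^R$, $W$ is a $u$-dimensional subspace of $\K^a$, and for every $j$ the images of the vectors $x_i$, $i\in N(j)$, span a subspace of $\K^a/W$ of dimension at most $k_j$. The Grassmannian of the subspaces $W$ has dimension $u\rho$. For fixed $W$, the set of admissible $x$ is isomorphic to $W^R\times\mathcal Z$, with $\mathcal Z$ as in Lemma \ref{lem:shearer}. Hence
\begin{equation}\label{eq:dimX}
\dim\cX\leq u\rho+am-\Gamma.
\end{equation}
Consider the morphism
$$\varphi:\cI^\circ\to\cX,\qquad(x,y,B)\mapsto(x,\ker B^T).$$
The projection of $\cI^\circ$ to $(\K^a)^R$ is dominant, and it factors through $\varphi$. So $\dim\cX\geq am$, which together with \eqref{eq:dimX} proves (a).

Next we bound the fibre of $\varphi$ over a point $(x,W)$. The matrices $B$ with $W\subseteq\ker B^T$ form a linear space of dimension $\rho b$. Once $B$ is chosen as well, each $y_j$ satisfies $k_j$ independent linear equations. Thus the fibre has dimension at most
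$$\rho b+\sum_j(b-k_j)=\rho b+bn-e+\tau.$$
Using \eqref{eq:dimI} and \eqref{eq:dimX}, we obtain
$$am+bn+ab-e+\nu\leq(u\rho+am-\Gamma)+(\rho b+bn-e+\tau).$$
Since $ab-\rho b-u\rho=uv$, this is (b).
\end{proof}

\section{Minimum degree conditions}\label{sec:deg}

\subsection{Proof of Theorem \ref{thm:deg}}

We prove the following statement about tensors over any field $\K$ as above.

\begin{theorem}\label{thm:tensor}
Let $\alpha,\beta>0$ with $\alpha+\beta=1$. Suppose that $d_i\leq\beta b$ for every row $i$ and $d_j\leq\alpha a$ for every column $j$ of $H$. Then $\rk(H)=\min\{e,ab\}$. If $e<ab$, then $\rho(H)=\min\{a,b\}$.
\end{theorem}

\begin{proof}
The hypothesis is inherited by subgraphs, and the case $e=0$ is trivial. So we may assume that $1\leq e\leq ab$ and that $H$ has no isolated vertices. If $\rk(H)=ab$, then $e=ab$ and we are done. Assume therefore that $\rk(H)<ab$, and define $\rho\geq1$, $u$, $v$ and $\nu$ as in Lemma \ref{lem:key}.

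Exchanging rows and columns exchanges $(a,\alpha,u)$ with $(b,\beta,v)$. Hence we may also assume that
\begin{equation}\label{eq:side}
\alpha u\leq\beta v.
\end{equation}
Apply Lemma \ref{lem:key} with the packing $\lambda_j=1/(\beta b)$, and put $s=\tau/(\beta b)\geq0$.

We first bound $\Gamma$ from below in terms of $s$. Write
$$\rho-d_j+t_j=(\beta a-u)+(\alpha a-d_j+t_j).$$
Since $0\leq t_j\leq d_j\leq\alpha a$, we have
$$t_j(\alpha a-d_j+t_j)-\alpha a\,\frac{t_j^2}{d_j}=t_j(\alpha a-d_j)\Big(1-\frac{t_j}{d_j}\Big)\geq0.$$
The Cauchy--Schwarz inequality gives $\sum_jt_j^2/d_j\geq\tau^2/e$. Consequently,
\begin{equation}\label{eq:Gamma}
\Gamma\geq s(\beta a-u)+\alpha\beta s^2+\varepsilon,\qquad\text{where}\quad\varepsilon=\Big(\frac{ab}{e}-1\Big)\alpha\beta s^2\geq0.
\end{equation}

By Lemma \ref{lem:key}(a) and \eqref{eq:Gamma},
$$0\geq s(\beta a-u)+\alpha\beta s^2-u\rho=(\beta s-u)(\alpha s+\rho),$$
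where we used $\beta a-u=\beta\rho-\alpha u$. The second factor is positive. Together with \eqref{eq:side}, this yields
\begin{equation}\label{eq:signs}
\beta s\leq u\qquad\text{and}\qquad\alpha s\leq v.
\end{equation}

By Lemma \ref{lem:key}(b), \eqref{eq:Gamma} and the identity $b-a=v-u$,
$$\nu+uv\leq\beta bs-s(\beta a-u)-\alpha\beta s^2-\varepsilon=s(\alpha u+\beta v)-\alpha\beta s^2-\varepsilon.$$
We rewrite this as
$$\nu+(u-\beta s)(v-\alpha s)+\varepsilon\leq0.$$
In view of \eqref{eq:signs} all three terms are non-negative, so all three vanish. In particular $\nu=0$, that is, $\rk(H)=e$. If $e<ab$, then $\varepsilon=0$ forces $s=0$, and the middle term becomes $uv$. Hence $uv=0$, which means that $\rho=\min\{a,b\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:deg}]
Let $H$ be the complement of $G$, and put $a=m-r$ and $b=n-r$. Then $d_i\leq b-\alpha b=\beta b$ for every row and $d_j\leq a-\beta a=\alpha a$ for every column. By Theorem \ref{thm:tensor}, $H$ is $(a,b)$-independent if and only if $e\leq ab$, and $\rho(H)=\min\{a,b\}$ if $e<ab$. Now apply Lemma \ref{lem:dual}.
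\end{proof}

\subsection{Sharpness}

\begin{proposition}\label{prop:sharp}
Let $N\geq2$ be an integer, $\beta=1/N$ and $\alpha=1-\beta$. There are patterns $G$, with $m-r$ and $n-r$ arbitrarily large, such that every row has degree at least $r+\alpha(n-r)-1/N$, every column has degree at least $r+\beta(m-r)-1/N$, and $|E(G)|>r(m+n-r)$, but $G$ is not finitely $r$-completable.
\end{proposition}

\begin{proof}
Take integers $p\geq1$ and $q\geq2$, and put $a=Np+1$ and $b=Nq-1$. Let $H$ consist of $N$ disjoint complete bipartite graphs, each with $a-p$ rows and $q$ columns. For large $r$ we can add isolated vertices so that $H$ has $m=a+r$ rows and $n=b+r$ columns. Let $G$ be its complement.

The degree bounds hold because $q=\beta b+1/N$ and $a-p=\alpha a+1/N$. Moreover,
$$e=(a-p)(b+1)=ab+a-Npq<ab.$$
Since $Np<a$ and $Nq>b$, Lemmas \ref{lem:blocks} and \ref{lem:dual}(i) show that $G$ is not finitely $r$-completable.
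\end{proof}

\section{Degree sum conditions}\label{sec:ore}

\subsection{Proof of Theorem \ref{thm:ore}}

We use Lemma \ref{lem:key} again, now with a packing that depends on the degrees.

\begin{theorem}\label{thm:tensorore}
Let $0<\gamma\leq1$, and suppose that $d_i/b+d_j/a\leq\gamma$ for every edge $ij$ of $H$. Put
$$\kappa=\frac\gamma4\Big(\frac ma+\frac nb\Big).$$
If $\kappa\leq1$, then $H$ is $(a,b)$-independent. If $\kappa<1$, then also $\rho(H)=\min\{a,b\}$.
\end{theorem}

\begin{proof}
We may assume that $e\geq1$ and, by symmetry, that $a\leq b$. Deleting isolated vertices does not increase $\kappa$, so we may also assume that there are none. Summing the hypothesis over all edges and applying the Cauchy--Schwarz inequality twice, we get
$$\gamma e\geq\frac1b\sum_id_i^2+\frac1a\sum_jd_j^2\geq\frac{e^2}{ab}\Big(\frac am+\frac bn\Big)\geq\frac{e^2}{ab}\cdot\frac{4}{m/a+n/b}.$$
Thus $e\leq\kappa ab$. If $\rk(H)=ab$, then $e=ab$ and $\kappa=1$, and we are done. So assume that $\rk(H)<ab$.

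For each column $j$, put $\beta_j=\gamma-d_j/a$ and $\lambda_j=1/(\beta_jb)$. For every $i\in N(j)$ we have $\beta_jb\geq d_i>0$. Hence $\lambda$ is a packing, and in particular $\sum_jd_j\lambda_j\leq m$. It follows that
\begin{equation}\label{eq:lambda}
\gamma\sum_j\lambda_j=\sum_j\Big(\beta_j+\frac{d_j}a\Big)\lambda_j\leq\frac nb+\frac ma.
\end{equation}

Apply Lemma \ref{lem:key} with this packing. Since $\gamma\leq1$, we have
$$\rho-d_j=\rho-\gamma a+\beta_ja\geq\beta_ja-\gamma u.$$
Using $t_j(\gamma u-t_j)\leq\gamma^2u^2/4$ and \eqref{eq:lambda}, we obtain
$$\Gamma\geq\frac ab\,\tau-\sum_j\lambda_jt_j(\gamma u-t_j)\geq\frac ab\,\tau-\kappa u^2.$$
We substitute the resulting bound on $\tau$ into Lemma \ref{lem:key}(b), and then use Lemma \ref{lem:key}(a) and $a\leq b$. This gives
$$\nu+uv\leq\Big(\frac ba-1\Big)\Gamma+\frac ba\,\kappa u^2\leq\Big(\frac ba-1\Big)u\rho+\frac ba\,\kappa u^2=uv-(1-\kappa)\frac ba\,u^2.$$
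Hence $\nu=0$. If $\kappa<1$, then also $u=0$, that is, $\rho=a$.
\end{proof}

Theorem \ref{thm:ore} follows by applying Theorem \ref{thm:tensorore} and Lemma \ref{lem:dual} to the complement of $G$, with $a=m-r$ and $b=n-r$.

\subsection{Square matrices}

\begin{proof}[Proof of Theorem \ref{thm:square}]
Put $a=n-r$. Let $G$ be an $n\times n$ pattern other than $K_{n,n}$, and take $\gamma=(2n-\eta(G))/a$ in Theorem \ref{thm:ore}. The condition $\gamma\leq1$ says that $\eta(G)\geq n+r$, and \eqref{eq:size} says that $\eta(G)\geq2n-2a^2/n=4r-2r^2/n$. This proves the upper bound on $g(n,r)$. Since $\eta(G)\geq2\delta(G)$, it follows that
\begin{equation}\label{eq:f}
f(n,r)\leq\Big\lceil\frac{g(n,r)}2\Big\rceil\leq\max\Big\{\Big\lceil\frac{n+r}2\Big\rceil,\Big\lceil2r-\frac{r^2}n\Big\rceil\Big\}.
\end{equation}

For the lower bounds, let $H$ consist of isolated vertices and two disjoint complete bipartite graphs with
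$$|I_1|=|J_2|=\Big\lceil\frac{a+1}2\Big\rceil,\qquad|I_2|=|J_1|=\Big\lfloor\frac{a+1}2\Big\rfloor.$$
They fit into $K_{n,n}$ because $a+1\leq n$. By Lemmas \ref{lem:blocks} and \ref{lem:dual}(i), the complement $G$ of $H$ is not finitely $r$-completable. It has $\eta(G)=n+r-1$ and $\delta(G)=\lceil(n+r)/2\rceil-1$. Furthermore, a regular pattern of degree $\lceil2r-r^2/n\rceil-1$ violates \eqref{eq:count}. Hence equality holds throughout \eqref{eq:f}, and $g(n,r)\geq n+r$. Finally,
$$n+r-\Big(4r-\frac{2r^2}n\Big)=\frac{(n-r)(n-2r)}n,$$
so $g(n,r)=n+r$ whenever $n\geq2r$.
\end{proof}

\section{An application to tensor codes}\label{sec:codes}

Let $x_1,\dots,x_m$ and $y_1,\dots,y_n$ be the columns of generator matrices of an $[m,a]$ code and an $[n,b]$ code. Their {\it tensor code} encodes a message $B\in\mathbb F^{a\times b}$ as the array $(x_i^TBy_j)$. After some symbols are erased, the message can be recovered if and only if the tensors $x_i\otimes y_j$ at the surviving positions span $\mathbb F^a\otimes\mathbb F^b$. At least $ab$ symbols must therefore survive.

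Over every sufficiently large field there are choices of $x$ and $y$ for which every graph $H$ of surviving positions spans a space of dimension $\rk(H)$. These are the {\it maximally recoverable} tensor codes of Gopalan et al.\ \cite{GHKSWY}, who asked which erasure patterns they correct. The counting criterion that they conjectured fails in general \cite{HPYW}. Since Theorem \ref{thm:tensor} holds in every characteristic, it answers the question for evenly spread patterns. A graph is {\it biregular} if all rows have the same degree and all columns have the same degree.

\begin{cor}\label{cor:codes}
Suppose that
\begin{equation}\label{eq:rates}
\frac1b\Big\lceil\frac{ab}m\Big\rceil+\frac1a\Big\lceil\frac{ab}n\Big\rceil\leq1.
\end{equation}
Then a maximally recoverable tensor product of an $[m,a]$ code and an $[n,b]$ code, over a field of any characteristic, corrects every biregular pattern of at most $mn-ab$ erasures.
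\end{cor}

\begin{proof}
Let $H$ be the graph of surviving positions. It is biregular, and $e\geq ab$. Give each edge the weight $ab/e\leq1$. The weights sum to $ab/m$ in each row, to $ab/n$ in each column, and to $ab$ in total. By the integrality of network flows, $H$ has a subgraph with $ab$ edges whose row degrees are at most $\lceil ab/m\rceil$ and whose column degrees are at most $\lceil ab/n\rceil$. By \eqref{eq:rates} and Theorem \ref{thm:tensor}, this subgraph has rank $ab$.
\end{proof}

Condition \eqref{eq:rates} holds if the two rates satisfy $a/m+b/n\leq1-1/a-1/b$.

\section{Concluding remarks}\label{sec:concl}

\subsection{Just below the threshold}

No deterministic polynomial time test for finite completability is known. Under the hypothesis of Theorem \ref{thm:deg} it is enough to count edges. Slightly weaker degree bounds already allow the general problem to be encoded.

\begin{proposition}
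For every fixed $\epsilon>0$, deciding finite completability of square patterns reduces in polynomial time to the same problem for $n\times n$ patterns with $\delta(G)\geq(n+r)/2-n^\epsilon$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:dual}(i) we have to decide whether a given graph $F_0$ is $(k,k)$-independent over $\C$, where $1\leq k\leq|V(F_0)|$. We may assume that $|E(F_0)|\leq k^2$. Add $k^2-|E(F_0)|$ disjoint edges on new vertices, and call the result $F$. A general tensor of rank one avoids any given proper subspace. Hence $F_0$ is $(k,k)$-independent if and only if the tensors of $F$ span $\C^k\otimes\C^k$ in a general configuration.

Choose $p>|V(F)|$, polynomially bounded in $|V(F)|$, with $(2p)^\epsilon\geq k$. Put $n=2p$, $r=k$ and $a=b=2p-k$. Let $H$ be obtained from two disjoint copies of $K_{p,p}$ by deleting the edges of a copy of $F$ from the first. Its complement has minimum degree at least $p\geq(n+r)/2-n^\epsilon$.

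In a general configuration, the vectors $x_i$ of the $\ell$th copy form a basis of a subspace $A_\ell$, and its vectors $y_j$ form a basis of a subspace $B_\ell$. The intersections $A_0=A_1\cap A_2$ and $B_0=B_1\cap B_2$ are general $k$-dimensional subspaces of $A_1$ and $B_1$. Moreover, $(A_1\otimes B_1)\cap(A_2\otimes B_2)=A_0\otimes B_0$. So $H$ is $(a,b)$-independent if and only if no non-zero element of $A_0\otimes B_0\subseteq A_1\otimes B_1$ has all its coordinates on $E(F)$ equal to zero. The coordinate functionals of $A_1$ and $B_1$ restrict to general vectors in $A_0^*$ and $B_0^*$. This condition therefore says that the tensors of $F$ span $\C^k\otimes\C^k$.
\end{proof}

\subsection{Limits of the results}

The assumption $\kappa\leq1$ in Theorem \ref{thm:tensorore} cannot be replaced by the count $e\leq ab$. Let $a=b\geq5$, and let $H$ consist of six disjoint stars with $a-1$ leaves each, three centred at rows and three at columns. Then $d_i/b+d_j/a=1$ on every edge, and $e=6a-6\leq a^2$. However, the tensors of $H$ lie in a space of dimension $6a-9$.

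Two questions remain. First, for $n<2r$, Theorem \ref{thm:square} determines $g(n,r)$ only to within one. Second, we have shown that the degree bounds of Theorem \ref{thm:deg} are best possible when $1/\alpha$ or $1/\beta$ is an integer, but we do not know the optimal bounds between these points.

\end{document}
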